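# A short proof of almost global existence for strongly coupled wave–Klein–Gordon systems in two space dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ifrim and Stingo proved that small solutions of two-dimensional quasilinear wave–Klein–Gordon systems with null coupling exist up to time $e^{c/\epsilon}$, using only two Lorentz vector fields. We give a short proof with the same lifespan, energy bound and decay rates, and with half as many derivatives. The main step is to apply an $L^1$ Sobolev inequality, on a flat time slice, to quadratic expressions in which the Klein–Gordon oscillation cancels. Apart from standard Sobolev and Poincaré inequalities, we use without proof only the classical local theory of symmetric hyperbolic systems.

## 1. Introduction

On $[0,\infty)\times\mathbb R^2$, with $\Box=\partial_t^2-\Delta$, consider

$$
\begin{aligned}
\Box u&=\mathbf N_1(v,\partial v)+\mathbf N_2(u,\partial v),\\
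(\Box+1)v&=\mathbf N_1(v,\partial u)+\mathbf N_2(u,\partial u).
\end{aligned}\tag{1}
$$

Here $\mathbf N_k(\phi,\partial\psi)=A_k^{\alpha\beta\gamma}\partial_\gamma\phi\,\partial_\alpha\partial_\beta\psi$. The constant real tensors $A_k$ are symmetric in $\alpha,\beta$ and are *null*:
$$A_k^{\alpha\beta\gamma}\xi_\alpha\xi_\beta\xi_\gamma=0\quad\text{when }\xi_0^2=\xi_1^2+\xi_2^2 .$$
This covers all linear combinations of the classical forms $Q_0(\phi,\partial_\gamma\psi)$ and $Q_{\alpha\beta}(\phi,\partial_\gamma\psi)$.

We write $\partial$ for space-time derivatives, $\nabla$ for spatial derivatives, $r=|x|$, and $\|\cdot\|$ for the $L^2(\mathbb R^2)$ norm. Put $w=(u,v)$ and $Dw=(\partial u,\partial v,v)$. For Cauchy data $\mathbf w=(u_0,u_1,v_0,v_1)$, set $\|\mathbf w\|_{\mathcal H^n}=\|Dw(0)\|_{H^n}$.

Indices are lowered with $\operatorname{diag}(1,-1,-1)$, and $x^0=t$. The letter $Z$ denotes any of the Lorentz fields $\Omega_{\alpha\beta}=x_\alpha\partial_\beta-x_\beta\partial_\alpha$.

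Fix an integer $h$. Following [IS], a product $\Gamma$ of $k$ translations $\partial_\alpha$ and $l$ fields $Z$ has *weight* $|\Gamma|=k+hl$. The commutator $[Z,\partial]$ is a combination of translations, and $[Z,Z']$ is a combination of Lorentz fields, so reordering never increases the weight. The energy $E^{[2h]}$ of [IS] is thus equivalent to
$$E(t)=\sum_{|\Gamma|\le 2h}\|D\Gamma w(t)\|^2 .$$
All constants depend only on $h,A_1,A_2$.

**Theorem.** *Let $h\ge3$. There are $c,\epsilon_0>0$ with the following property. Suppose*
$$
\|\mathbf w\|_{\mathcal H^{2h}}+\|x\nabla\mathbf w\|_{\mathcal H^{h}}+\|x^2\nabla^2\mathbf w\|_{\mathcal H^{0}}+\|r^2(v_0,v_1)\|\le\epsilon\le\epsilon_0 .\tag{2}
$$
*Then (1) has a unique solution with $Dw\in C([0,e^{c/\epsilon}];H^{2h})$, which depends continuously on the data in this topology. The weighted norm in (2) remains finite along the solution. On this interval $E(t)\lesssim\epsilon^2$, and for $0\le j\le h-1$,*
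$$
|\partial^jv|\lesssim\frac{\epsilon}{\langle t+r\rangle},\qquad
|\partial^{j+1}u|\lesssim\frac{\epsilon}{\langle t+r\rangle^{1/2}\langle t-r\rangle^{1/2}},\qquad
|\partial^jZu|\lesssim\epsilon .\tag{3}
$$

This is the main result of [IS] (Theorems 2 and 3 there), where $h\ge8$ is required. For $h\ge4$, (3) contains every pointwise bound in that statement.

**The hypothesis.** The last term of (2) is not printed in [IS], but it is needed. The proof in [IS, §6] starts from the assertion that the data norm is equivalent to $E(0)^{1/2}$, and this fails without that term. For example, take $u_0=u_1=v_0=0$ and $v_1=\epsilon\langle x\rangle^{-3/2}$. The first three terms of (2) are $O(\epsilon)$, but $\Omega_{01}v(0)=x^1v_1\notin L^2$, so $E(0)=\infty$. The need for such weights on Klein–Gordon data is also noted in [C].

In §6 we check that the printed hypothesis, together with the conclusion $E\lesssim\epsilon^2$ at $t=0$, implies (2) up to a constant. So (2) loses no data for which the conclusion of [IS, Theorem 3] can hold. We make no claim about data with $E(0)=\infty$.

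### Previous results

Stingo [S] proved global existence for a model with $Q_0$ coupling. Zhang [Z] proved global existence for (1) with compactly supported data in $H^{15}\times H^{14}$, using hyperboloids and normal forms. Dong [D] and Dong–Ma–Yuan [DMY] treated semilinear null couplings without compact support. None of these results implies the theorem, and the only proof of it known to me is that of [IS].

That proof uses a double dyadic decomposition of space-time, a separate exterior problem, and a truncation of the equation. It also needs energies on hyperboloids, multi-parameter frequency analysis in two hyperbolic coordinate systems, decay rates stronger than (3), and an interpolation inequality along boosts proved by complex interpolation.

### What is new

None of these tools is needed here. The proof has three steps.

1. One elementary fixed-time estimate (Proposition 2) treats both equations in all of space. It gives the three decay rates in (3) and a bilinear null form bound. This is the main new ingredient.
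2. That estimate is multiplicative, so mollification lets us apply it to additional derivatives of the solution (Proposition 3).
3. One energy identity closes a bootstrap on $E$ alone (Proposition 4). The nonlinear terms fall into two cases, with no distinction between $u$ and $v$.

Several ideas are borrowed. The multiplier is Alinhac's ghost weight [A], used with a logarithmic loss in the spirit of Keel–Smith–Sogge [KSS]. Identity (10) is of Klainerman–Sideris type [KS]; versions without the scaling field appear in [LM]. Our quadratic densities are modelled on the hyperboloidal energy density [K1, H]. Sobolev inequalities in $L^1$ for densities are familiar from kinetic theory [FJS]. Vector field bounds are combined with frequency decompositions in [K2, W].

## 2. Null forms

In §§2–5, the functions $\phi,\psi,w$ are smooth and compactly supported in $x$. Set
$$\tau=(1+t^2+r^2)^{1/2},\qquad \rho=\langle t-r\rangle,\qquad s=t^2-r^2 .$$
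Then $\tau\rho\approx\tau+|s|$ and $\tau\lesssim\min(t,r)+\rho$.

Let $\ell_\alpha=\partial_\alpha(r-t)$, which is a null covector, and let $\bar\partial_\alpha=\partial_\alpha+\ell_\alpha\partial_t$. Then $\bar\partial_0=0$ and $t\bar\partial_i=\Omega_{0i}+(t-r)\ell_i\partial_t$. Hence
$$\tau|\bar\partial\phi|\lesssim|Z\phi|+\rho|\partial\phi| .\tag{4}$$
Also
$$
\partial_\alpha\phi=-\ell_\alpha\phi_t+O(|\bar\partial\phi|),\qquad
\partial_\alpha\partial_\beta\phi=\ell_\alpha\ell_\beta\phi_{tt}+O(|\bar\partial\partial\phi|).\tag{5}
$$
Define
$$\mathcal N(\phi,\psi)=|\bar\partial\phi||\partial\psi|+|\partial\phi||\bar\partial\psi| .$$
This is subadditive in each argument. By (5), every null tensor gives $|\mathbf N(\phi,\partial\psi)|\lesssim\mathcal N(\phi,\partial\psi)$.

With $J(u,v)=(v,u)$, system (1) reads
$$
Pw:=(\Box u,(\Box+1)v)=g^{\alpha\beta}J\partial_\alpha\partial_\beta w,\qquad
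g^{\alpha\beta}=A_1^{\alpha\beta\gamma}\partial_\gamma v+A_2^{\alpha\beta\gamma}\partial_\gamma u .
$$
The fields $\partial$ and $Z$ commute with $P$. Moreover
$$Z\,\mathbf N(\phi,\partial\psi)=\mathbf N(Z\phi,\partial\psi)+\mathbf N(\phi,\partial Z\psi)+\mathbf N'(\phi,\partial\psi).$$
The form $\mathbf N'$ is again null, since its symbol is the derivative of the symbol of $\mathbf N$ along a field tangent to the cone. Iterating,
$$
\big|P\Gamma w-g^{\alpha\beta}J\partial_\alpha\partial_\beta\Gamma w\big|
\lesssim\sum_{\substack{|\Gamma_1|+|\Gamma_2|\le|\Gamma|\\ |\Gamma_2|<|\Gamma|}}\mathcal N(\Gamma_1w,\partial\Gamma_2w).\tag{6}
$$

## 3. The fixed-time estimate

All norms in this section are taken at one time $t\ge0$.

**Lemma 1.** *Let $f$ and $F$ be Lipschitz and compactly supported in $x$. Then*
$$\int r|fF|\,dx\lesssim\|\nabla f\|_{L^1}\big(\|F\|_{L^1}+\|\partial_\theta F\|_{L^1}\big).\tag{7}$$
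*If also $f$ is smooth off the cone $r=t$ and the functions $Zf$ are Lipschitz, then*
$$(t+r)|f|\lesssim\|\partial f\|_{L^1}+\|\partial Zf\|_{L^1}.\tag{8}$$

*Proof.* The fundamental theorem of calculus, in $r$ and in $\theta$, gives
$$
\sup_r\ r\!\int|f|\,d\theta\le\|\nabla f\|_{L^1},\qquad
\int_0^\infty\sup_\theta|F|\,r\,dr\le\|F\|_{L^1}+\|\partial_\theta F\|_{L^1}.
$$
These imply (7).

For (8), rotate so that $x$ lies on the ray $\{x^2=0,\ x^1\ge0\}$. Integrate $\partial_1f$ from $x$ to infinity and use $t\partial_1=\Omega_{01}-x^1\partial_t$:
$$(t+|x|)|f(t,x)|\le\int_0^\infty\big(|\Omega_{01}f|+2r|\partial f|\big)(t,r,0)\,dr .$$
The first term is at most $\|\partial_2\Omega_{01}f\|_{L^1}$. For the second, apply the angular inequality to $\partial f$, which is smooth on each circle $r\ne t$. ∎

For a scalar function $\phi$ with an assigned mass $m\in\{0,1\}$, put $D\phi=(\partial\phi,m\phi)$, $P\phi=(\Box+m)\phi$, and
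$$|\phi|_*^2=\tau\rho|\partial\phi|^2+|Z\phi|^2+m\tau^2\phi^2 .$$
With $Y$ ranging over the identity, the translations and the Lorentz fields, define
$$
[\phi]_0=\|D\phi\|,\qquad[\phi]_1=\sum_Y\|DY\phi\|+\|\tau P\phi\|,\qquad[\phi]_2=\sum_Y[Y\phi]_1 .
$$
For pairs such as $w$, we sum over the two components, with masses $0$ and $1$.

**Proposition 2.** *For functions $\phi,\psi$ of either mass,*
$$|\phi|_*^2\lesssim[\phi]_0[\phi]_2+[\phi]_1^2,\tag{9a}$$
$$\|\tau\,\mathcal N(\phi,\psi)\|^2\lesssim[\phi]_0[\phi]_1\,[\psi]_0[\psi]_1 .\tag{9b}$$

The motivation is that a Klein–Gordon wave inside the cone behaves like $a\cos\sqrt s$ with $a$ slowly varying. The combination $s\phi_t^2+t^2\phi^2\approx t^2a^2$ does not oscillate, so differentiating it should gain a factor $1/t$.

*Proof.* **Step 1: second derivatives.** Let $S=x^\mu\partial_\mu$. Then $x^\mu\Omega_{\mu\alpha}=s\partial_\alpha-x_\alpha S$ and $\Omega_{\mu\beta}\partial^\mu=S\partial_\beta-x_\beta\Box$. Eliminating $S$ gives
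$$s\,\partial_\alpha\partial_\beta=x^\mu\Omega_{\mu\alpha}\partial_\beta+x_\alpha\Omega_{\mu\beta}\partial^\mu+x_\alpha x_\beta\Box .\tag{10}$$
Therefore, with $B_0\phi=\sum_Y|DY\phi|+\tau|P\phi|$,
$$|s\,\partial_\alpha\partial_\beta\phi+m\,x_\alpha x_\beta\phi|\lesssim(t+r)B_0\phi .\tag{11}$$

If $m=1$ and $r>t$, this gives $|s\Delta\phi+r^2\phi|\lesssim rB_0\phi$. Multiply $s\Delta\phi+r^2\phi$ by $\phi$ and integrate by parts over $\{r>t\}$. In this region $s<0$, and $s$ vanishes on its boundary. Since $|\nabla s|=2r$, we get
$$\int_{r>t}\big(|s||\nabla\phi|^2+r^2\phi^2\big)dx\lesssim\int_{r>t}r|\phi|\,B_0\phi\,dx .$$
By Cauchy–Schwarz, for either mass the function $B\phi=B_0\phi+mr|\phi|\mathbf 1_{r>t}$ satisfies
$$\|B\phi\|\lesssim[\phi]_1 .\tag{12}$$

**Step 2: quadratic densities.** For $\phi,\psi$ of the same mass, let $K(\phi,\psi)$ range over the finite list
$$
|s|\,\partial_\beta\phi\,\partial_\gamma\psi+m\,x_\beta x_\gamma\phi\psi,\qquad
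Z\phi\,Z'\psi,\qquad x_\alpha\partial_\beta\phi\,\partial_\gamma\psi,\qquad
\partial_\beta\phi\,\partial_\gamma\psi,\qquad m\phi\psi .
$$
The terms with $\beta=\gamma$ and $Z=Z'$ show that $\sum_K|K(\phi,\phi)|\approx|\phi|_*^2$.

We have $Zs=0$, and $x_\beta$ and $\partial_\beta$ transform in the same way under commutation with $Z$. Hence
$$Z\big(K(\phi,\psi)\big)=K(Z\phi,\psi)+K(\phi,Z\psi)+K'(\phi,\psi),\tag{13}$$
where $K'$ is a constant linear combination of members of the list. We claim that, off the cone,
$$\tau^{-2}|K(\phi,\psi)|+\tau^{-1}\big|\partial\big(K(\phi,\psi)\big)\big|\lesssim|D\phi|\,B\psi+B\phi\,|D\psi| .\tag{14}$$

Since $|Z\phi|\lesssim\tau|\partial\phi|$, this is immediate except for the derivative of the first density. Apply $\partial_\alpha$ to that density. Differentiating its coefficients produces $O(\tau|D\phi||D\psi|)$. What remains is
$$|s|\,\partial_\alpha\partial_\beta\phi\,\partial_\gamma\psi+m\,x_\beta x_\gamma\,\phi\,\partial_\alpha\psi,$$
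plus the same expression with $(\phi,\beta)$ and $(\psi,\gamma)$ exchanged. By (11), the displayed expression equals
$$m\,x_\beta\,\phi\,\big(x_\gamma\partial_\alpha\psi-\operatorname{sgn}(s)\,x_\alpha\partial_\gamma\psi\big)+O(\tau B_0\phi\,|\partial\psi|).$$
For $r<t$ the bracket is $\Omega_{\gamma\alpha}\psi$, so the first term is $O(\tau|D\phi|\,B\psi)$. For $r>t$ the first term is $O(mr^2|\phi||\partial\psi|)=O(\tau B\phi\,|D\psi|)$. This proves (14).

**Step 3: proof of (9a).** Let $f=K(\phi,\phi)/\tau$. For $i,k\le1$ we have $|\partial^iZ^k\tau^{-1}|\lesssim\tau^{-1-i}$. So (12)–(14) and Cauchy–Schwarz give
$$\|\partial f\|_{L^1}\lesssim[\phi]_0[\phi]_1,\qquad\|\partial Zf\|_{L^1}\lesssim[\phi]_0[\phi]_2+[\phi]_1^2 .\tag{15}$$
By (13), $Zf$ is Lipschitz. Thus (8) proves (9a) where $t+r\ge1$. Where $t+r\le1$, use
$$|\phi|_*^2\lesssim|D\phi|^2\le\big\|\partial_1\partial_2|D\phi|^2\big\|_{L^1}\lesssim[\phi]_0[\phi]_2+[\phi]_1^2 .$$

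**Step 4: proof of (9b).** By (4), $\tau\mathcal N(\phi,\psi)\lesssim|\phi|_*|\partial\psi|+|\partial\phi||\psi|_*$. By symmetry it suffices to treat the first product.

Put $f_\phi=\tau^{-1}\sum_K|K(\phi,\phi)|$. Then $\|\nabla f_\phi\|_{L^1}\lesssim[\phi]_0[\phi]_1$ by (15). Since $\tau\lesssim r+\rho$ and $\rho|\partial\psi|^2\lesssim f_\psi$,
$$|\phi|_*^2|\partial\psi|^2\lesssim r f_\phi|\partial\psi|^2+f_\phi f_\psi .$$
Integrate the first term using (7) with $F=|\partial\psi|^2$, for which $\|F\|_{L^1}+\|\partial_\theta F\|_{L^1}\lesssim[\psi]_0[\psi]_1$. Integrate the second using Cauchy–Schwarz and the Sobolev inequality $\|f\|\lesssim\|\nabla f\|_{L^1}$. Both give the right side of (9b). ∎

## 4. Additional derivatives

In this section and the next, $w$ solves (1) on $[0,T]$, and $M=\sup_{[0,T]}E^{1/2}$.

**Proposition 3.** *If $T\ge2$ and $M$ is small enough, then on $[0,T]$,*
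$$|\partial^aw|_*\lesssim M\qquad(|a|\le h-1),\tag{16}$$
$$\|\tau\,\mathcal N(\Gamma_1w,\Gamma_2w)\|\lesssim M^2\qquad(|\Gamma_1|,|\Gamma_2|\le h+1).\tag{17}$$

*Proof.* Let $R=\sup_{[0,T]}\sum_{|\Gamma|\le h}\|\tau\Gamma Pw\|$, which is finite. Put $M_0=M$ and $M_1=M_2=M+R$.

*The mollifiers.* Fix $t_0\in[0,T]$ and write $X=(t,x)$. Since $T\ge2$, one of the two half-balls $U=\{|X|<1,\ \pm t>0\}$ satisfies $(t_0,0)-U\subset(0,T)\times\mathbb R^2$. Choose $\eta\in C_c^\infty(U)$ with $\int\eta p=p(0)$ for all polynomials $p$ of degree less than $2h$. A bump function times a suitable polynomial will do.

Write $\eta_\lambda(X)=\lambda^3\eta(\lambda X)$, and likewise for other kernels. Set
$$\kappa=\eta_2-\eta,\qquad\Pi_1f=\eta_2*f,\qquad\Pi_\lambda f=\kappa_\lambda*f\quad(\lambda=2,4,8,\dots).$$
Then $\sum_\lambda\Pi_\lambda f$ telescopes and converges to $f$ at time $t_0$, together with its derivatives.

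The kernel $\kappa$ annihilates polynomials of degree less than $2h$. So does every kernel $\tilde\kappa$ obtained from it by applying fields $\partial$ and $Z$. The weight $\tau$ changes by a bounded factor over unit distances. Taylor's formula and Minkowski's inequality therefore give
$$\|\tau^i(\tilde\kappa_\lambda*f)(t_0)\|\lesssim\lambda^{-n}\sup_{[0,T]}\|\tau^i\partial^nf\|\qquad(i=0,1;\ 0\le n\le2h).\tag{18}$$
Since $Z$ is linear and divergence free, integration by parts gives
$$
\kappa_\lambda*\partial^af=\lambda^{|a|}(\partial^a\kappa)_\lambda*f,\qquad
Z(\tilde\kappa_\lambda*f)=\tilde\kappa_\lambda*Zf+(Z\tilde\kappa)_\lambda*f .
$$

We deduce that, at time $t_0$, for $j=0,1,2$ and $|\Gamma|\le(2-j)h$,
$$[\Pi_\lambda\partial^a\Gamma w]_j\lesssim\lambda^{|a|+|\Gamma|-(2-j)h}M_j .\tag{19}$$
Indeed, the left side is bounded by $\lambda^{|a|}$ times a finite sum of terms of two kinds:

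- $\|\tilde\kappa_\lambda*D\Gamma'w\|$ with $|\Gamma'|\le|\Gamma|+jh$;
- if $j\ge1$, $\|\tau(\tilde\kappa_\lambda*\Gamma'Pw)\|$ with $|\Gamma'|\le|\Gamma|+(j-1)h$.

Apply (18) to each with $n=(2-j)h-|\Gamma|$. For $\lambda=1$, take $n=0$, which requires no vanishing moments.

*Summation.* For $|a|\le h-1$, (9a) and (19) give
$$|\partial^aw|_*\le\sum_\lambda|\Pi_\lambda\partial^aw|_*\lesssim\sum_\lambda\lambda^{|a|-h}(M+R)\lesssim M+R .$$

Next, a product of weight at most $h+1$ is a combination of products $\partial^a\Gamma$ with $|a|\le1$ and $|\Gamma|\le h$. For these, since $h\ge3$,
$$
\sum_\lambda\big([\Pi_\lambda\partial^a\Gamma w]_0\,[\Pi_\lambda\partial^a\Gamma w]_1\big)^{1/2}
\lesssim\sum_\lambda\lambda^{1-h/2}\sqrt{M(M+R)}\lesssim\sqrt{M(M+R)} .
$$
Decomposing both arguments of $\mathcal N$ and applying (9b), we obtain
$$\|\tau\,\mathcal N(\Gamma_1w,\Gamma_2w)\|\lesssim M(M+R)\qquad(|\Gamma_1|,|\Gamma_2|\le h+1).$$

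By §2, $|\Gamma Pw|$ is bounded by a sum of such terms $\mathcal N(\Gamma_1w,\Gamma_2w)$ when $|\Gamma|\le h$. Since $t_0$ was arbitrary, $R\lesssim M(M+R)$. For small $M$ this gives $R\lesssim M^2$, and (16) and (17) follow. ∎

## 5. The energy estimate

**Proposition 4.** *There are $\delta>0$ and $C_0\ge1$, independent of $T$, such that*
$$M\log(2+T)\le\delta\quad\Longrightarrow\quad M\le C_0E(0)^{1/2}.$$

*Proof.* Put
$$\Lambda=\log(2+T),\qquad G^2=\frac1\Lambda\sum_{|\Gamma|\le2h}\int_0^T\!\!\int\frac{|\bar\partial\Gamma w|^2}{\rho}\,dx\,dt .$$
We use the weight $e^{q}$, where $q=q(r-t)$ is defined by
$$q(0)=0,\qquad q'(y)=\Lambda^{-1}\langle y\rangle^{-1}\mathbf 1_{|y|\le T}.$$
Then $|q|\le2$ and $0\le q'\le2$ for every $T$.

Let $W=\Gamma w$ with $|\Gamma|\le2h$. Write $W_\alpha=\partial_\alpha W$ and $\tilde g=e^qg$. Direct differentiation, using the symmetry of $g$ and $J$, gives
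$$2e^qW_0\cdot PW=\partial_t\big(e^q|DW|^2\big)-2\sum_i\partial_i\big(e^qW_0\cdot W_i\big)+q'e^q\big(|\bar\partial W|^2+|\Gamma v|^2\big)$$
and
$$
\begin{aligned}
2\tilde g^{\alpha\beta}W_0\cdot J\partial_\alpha\partial_\beta W
={}&\partial_\alpha\big(2\tilde g^{\alpha\beta}W_0\cdot JW_\beta\big)-\partial_t\big(\tilde g^{\alpha\beta}W_\alpha\cdot JW_\beta\big)\\
&-2(\partial_\alpha\tilde g^{\alpha\beta})\,W_0\cdot JW_\beta+(\partial_t\tilde g^{\alpha\beta})\,W_\alpha\cdot JW_\beta .
\end{aligned}
$$

We have $\partial_\alpha\tilde g=e^q(\partial_\alpha g+q'\ell_\alpha g)$. So in the last line, each index of $A_k$ is contracted with a derivative or with $\ell$. By (5) and the null condition, that line is
$$O\Big(|\partial W|\big(\mathcal N(w,W)+\mathcal N(\partial w,W)\big)\Big).$$

Subtract the two identities, insert (6), and integrate over $[0,t]\times\mathbb R^2$. The cubic boundary terms are absorbed by the energy, because $\|\partial w\|_{L^\infty}\lesssim M\lesssim\delta$. The positive term containing $q'$ controls the part of $G^2$ where $|r-t|\le T$. Elsewhere $\rho\ge\langle t\rangle$, so the remaining part of $G^2$ is $O(M^2)$. Thus
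$$M^2+G^2\lesssim E(0)+M\sum\int_0^T\|\mathcal N(\Gamma_1w,\Gamma_2w)\|\,dt .\tag{20}$$
Since $\mathcal N$ is symmetric, the sum may be taken over
$$|\Gamma_1|\le|\Gamma_2|\le2h,\qquad|\Gamma_1|+|\Gamma_2|\le2h+1 .$$
In particular $|\Gamma_1|\le h$.

We claim that each integral in (20) is $O(\Lambda M(M+G))$. If $T\le2$, this follows from $\|\partial\Gamma_1w\|_{L^\infty}\lesssim\|\partial\Gamma_1w\|_{H^2}\lesssim M$. If $T\ge2$, there are two cases.

*Case $|\Gamma_1|=h$.* Then $|\Gamma_2|\le h+1$. By (17) the integrand is $O(M^2\langle t\rangle^{-1})$, so the integral is $O(\Lambda M^2)$.

*Case $|\Gamma_1|<h$.* Then $\Gamma_1=\partial^a$ with $|a|\le h-1$. By (16) and (4),
$$\mathcal N(\Gamma_1w,\Gamma_2w)\lesssim\frac{M}{\langle t\rangle}|\partial\Gamma_2w|+\frac{M}{\langle t\rangle^{1/2}}\,\frac{|\bar\partial\Gamma_2w|}{\rho^{1/2}} .$$
The first term contributes $O(\Lambda M^2)$. The second contributes $O(\Lambda MG)$, by Cauchy–Schwarz in $t$.

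This proves the claim, and hence
$$M^2+G^2\lesssim E(0)+\Lambda M\,(M^2+G^2).$$
For small $\delta$ the last term is absorbed on the left. ∎

## 6. Proof of the theorem

It remains to handle the initial data and run a continuity argument.

**Local theory.** Put $p=w_t=(p_1,p_2)$, $z_j=\partial_jw$ and $a^{ij}=\delta^{ij}+g^{ij}J$. Then (1) becomes
$$
(1-g^{00}J)p_t=2g^{0i}J\partial_ip+a^{ij}\partial_iz_j-(0,v),\qquad
a^{ij}\partial_tz_j=a^{ij}\partial_jp,\qquad v_t=p_2 .
$$
This is a symmetric hyperbolic system for $Dw$ when $|\partial w|$ is small. We use the following classical facts [Ka], [M, Ch. 2], for data $Dw(0)\in H^n$, $n\ge3$, that are small in $H^3$.

- There is a unique maximal solution $Dw\in C([0,T^*);H^n)$. It can be continued as long as $\|Dw\|_{H^3}$ stays small.
- On compact subintervals of $[0,T^*)$, it depends continuously on the data in $H^n$.
- Data in $C_c^\infty$ give smooth solutions that are compactly supported in $x$.

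Assume for now that $\mathbf w\in C_c^\infty$.

**The initial energy.** Let $(n_0,n_1,n_2)=(2h+1,\,h+2,\,3)$, and set
$$I(t)=\sum_{j=0}^2\Big(\sum_{n=j+1}^{n_j}\|\langle x\rangle^j\partial^nu\|+\sum_{n=0}^{n_j}\|\langle x\rangle^j\partial^nv\|\Big).$$
Since $|D\partial^aZ^kw|\lesssim\sum_{j\le k}\tau^j|D\partial^{|a|+j}w|$, we have $E(0)^{1/2}\lesssim I(0)$.

The terms of $I(0)$ with at most one time derivative form a norm equivalent to the left side of (2). For the first derivatives of $v_0$ and $v_1$, this uses $\|\langle x\rangle^2\nabla f\|\lesssim\|\langle x\rangle^2f\|+\|\langle x\rangle^2\nabla^2f\|$. Removing pairs of time derivatives by $w_{tt}=\Delta w-(0,v)+Pw$, we get
$$I(0)\lesssim\epsilon+\sum_{j=0}^2\|\langle x\rangle^j\partial^{\le n_j-2}Pw(0)\| .$$

The last terms consist of products $\partial^kw\,\partial^lw$ with $1\le k\le l$, $l\ge2$ and $k+l\le n_j+1$. For $j=0,1$, put $\langle x\rangle^j\partial^lw$ in $L^2$ and $\partial^kw$ in $L^\infty$. Since $k\le h+1\le2h-1$, the product is $O(I^2)$.

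For $j=2$, let $I'=\sum_{i=0}^2\|\langle x\rangle^i\partial^{i+1}w\|\lesssim I$. Then
$$
\|\langle x\rangle\partial w\|_{L^\infty}^2\le\big\|\partial_1\partial_2\big(\langle x\rangle^2|\partial w|^2\big)\big\|_{L^1}\lesssim I'^2,\qquad
\|\langle x\rangle\partial^2w\|_{L^4}\lesssim I',
$$
the second bound by $H^1\subset L^4$. Hence
$$\|\langle x\rangle^2\partial^{\le1}Pw\|\lesssim I'^2 .\tag{21}$$

We have shown $I(0)\lesssim\epsilon+I(0)^2$. The same inequality holds for the data $\mu\mathbf w$, $0\le\mu\le1$. For these, $I(0)$ is continuous in $\mu$ and vanishes at $\mu=0$. Therefore $I(0)\lesssim\epsilon$, and $E(0)^{1/2}\le C_1\epsilon$ for some constant $C_1$.

**The bootstrap.** Choose $c$ and $\epsilon_0$ so that
$$2C_0C_1\epsilon\log(2+e^{c/\epsilon})\le\delta\qquad\text{for }\epsilon\le\epsilon_0 .$$
For $T\le e^{c/\epsilon}$, Proposition 4 improves $M\le2C_0C_1\epsilon$ to $M\le C_0C_1\epsilon$. By continuity and the local theory, the solution exists on $[0,e^{c/\epsilon}]$, with $E\lesssim\epsilon^2$. We may assume $e^{c/\epsilon}\ge2$. Then (3) follows from (16), after commuting $Z$ with $\partial^j$.

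**Persistence of the weights.** Apply the energy identities of §5 to $\partial^aw$, for $j\le|a|<n_j$, with $\langle x\rangle^{2j}$ in place of $e^q$. The commutators are products $\partial^kw\,\partial^lw$ with $2\le k\le l$ and $k+l=|a|+3$. Here $k\le h+1$, so $\partial^kw$ is bounded, and $j+1\le l\le n_j$. All error terms are therefore $O(I^2)$. The terms $\langle x\rangle^j\partial^nv$ with $n<j$ are recovered by integration in time. Gronwall's inequality gives $I(t)\lesssim\epsilon e^{Ct}$.

**General data.** The space $C_c^\infty$ is dense for the norm (2), with $u_0$ taken modulo constants, which do not enter (1). To see this, subtract from $u_0$ its mean on the annulus $\{k<r<2k\}$, cut off all the data across this annulus, and mollify. The cutoff errors tend to zero as $k\to\infty$, by Poincaré's inequality on the annulus and dominated convergence.

The corresponding smooth solutions obey the bounds above with $2\epsilon$ in place of $\epsilon$, so we halve $c$ and $\epsilon_0$. They converge to the solution with data $\mathbf w$ on compact subintervals of $[0,T^*)\cap[0,e^{c/\epsilon}]$. By the equation, their higher time derivatives converge in the corresponding Sobolev spaces. All the bounds pass to the limit by Fatou's lemma and pointwise convergence. The continuation criterion then gives $T^*>e^{c/\epsilon}$. This proves the theorem. ∎

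**Remark (the last term of (2) is necessary).** Suppose the first three terms of (2) are at most $\epsilon$, and $E(0)\lesssim\epsilon^2$. At $t=0$,
$$\Omega_{0i}\phi=x^i\phi_t,\qquad(\Omega_{01}^2+\Omega_{02}^2)\phi=r^2\phi_{tt}+r\phi_r .$$
Taking $\phi=Dw$ gives $\|r\partial_tDw\|+\|r^2\partial_t^2Dw\|\lesssim\epsilon$. Together with the assumed spatial bounds, this yields $I'(0)\lesssim\epsilon$. Now use (21), the identity $v=\Delta v-v_{tt}+(\Box+1)v$, and its time derivative. They give $\|r^2(v_0,v_1)\|\lesssim\epsilon$.
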